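\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}

\begin{document}

\title[Spherical Vectors in Direct Limits]
{Spherical Vectors in Direct Limits: A Proof without the $c$--Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{43A85, 53C35, 22E46}
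\keywords{Direct limits; Compact symmetric spaces; Spherical vectors;
Weyl group; Casimir operator}

\begin{abstract}
Let $G_n/K_n$ be an increasing sequence of irreducible compact symmetric
spaces, and let $V_\infty$ be the limit of nontrivial spherical
representations that share a highest weight vector. Dawson, \'Olafsson and
Wolf proved that $V_\infty$ has a nonzero $K_\infty$--fixed vector exactly
when the ranks of the $G_n/K_n$ are bounded. Their proof evaluates the
Harish--Chandra $c$--function and treats the root systems one at a time. We
give a short proof that only compares the lengths of the weight components
of a $K_n$--fixed unit vector. Symmetry under the Weyl group shows that the
highest component has squared length at most the reciprocal of the rank. The
Casimir operator bounds the same quantity from below, independently of the
root multiplicities.
\end{abstract}

\maketitle

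\section{Introduction}

\noindent
Let $G/K$ be a compact symmetric space. An irreducible representation
$(\pi,V)$ of $G$ that occurs in $L^2(G/K)$ has two distinguished unit
vectors, each unique up to a phase: a highest weight vector $u$ and a
$K$--fixed vector $e$. The first serves to parameterize these
representations, through the Cartan--Helgason theorem. The second produces
the spherical function $\langle e,\pi(x)e\rangle$.
\medskip

For a direct limit $G_\infty/K_\infty=\varinjlim G_n/K_n$ the two vectors
lead to different constructions. Olshanskii \cite{Ol} developed the theory
of unitary representations with a $K_\infty$--fixed vector; Faraut's notes
\cite{F} give an account of it. Wolf \cite{W}, and then \'Olafsson and Wolf
\cite{OW}, formed limits $V_\infty$ of spherical representations $V_n$ by
identifying their highest weight vectors. Such a limit contains $u$ by
construction, but the fixed vectors $e_n\in V_n$ move with $n$. Dawson,
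\'Olafsson and Wolf \cite[Theorem 4.5]{DOW} proved that a nontrivial
$V_\infty$ has a nonzero $K_\infty$--fixed vector if and only if the ranks
of the $G_n/K_n$ are bounded.
\medskip

The issue is whether $\langle u,e_n\rangle$ tends to $0$. In \cite{DOW} the
square of this number is identified with a value of the Harish--Chandra
$c$--function by integration over $\overline N$. That value is expanded by
the Gindikin--Karpelevich formula, and the resulting products are estimated
separately for the Grassmannians and for the types $A$, $B$, $C$, $D$. The
later papers \cite{HO} and \cite{DO} quote the theorem from \cite{DOW}, and
we know of no other proof.
\medskip

Here we prove the theorem, stated below as Theorem \ref{main}, without
computing $\langle u,e_n\rangle$. Decompose $e$ into restricted weight
components and let $c_\nu$ be the squared length of the component of weight
$\nu$. The $c_\nu$ add up to $1$, and $c_\mu=|\langle u,e\rangle|^2$ for the
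highest weight $\mu$. Two observations suffice.
\begin{enumerate}
\item[(a)] For $\nu\neq\mu$ we have $c_\nu\leq A\sum_{\alpha>0}
c_{\nu+2\alpha}$, where $A$ does not involve the root multiplicities. So
$c_\mu$ stays away from $0$ when the rank is bounded (Section
\ref{sec-bounded}).
\item[(b)] The $c_\nu$ are constant on Weyl group orbits. So $c_\mu$ is at
most the reciprocal of the rank (Section \ref{sec-unbounded}).
\end{enumerate}
The proof uses no integral formula, no Gamma function and no case
distinction among root systems. Cartan's classification enters only at the
end, to name the spaces of bounded rank.
\medskip

The ingredients have a long history. The reduction to
$\lim\langle u,e_n\rangle$ is the strategy of \cite{DOW}; we carry it out
with decreasing projections, as in Olshanskii's theory \cite{Ol,F}. The
$c_\nu$ are the coefficients of the spherical function as an exponential
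polynomial, and their positivity and Weyl group symmetry are classical; see
\cite{V}. Lemma \ref{casimir} is the Casimir computation that underlies
Freudenthal's multiplicity formula and Harish--Chandra's recursion
\cite{HC}, from which Gangolli \cite{G} derived coefficient estimates. The
closest precedent for (a) is an unpublished argument of Beerends and
Koornwinder, described in \cite[Section 4]{RKV}, which lets the
multiplicities tend to infinity in the recursion for the coefficients of
Jacobi polynomials of type $BC$. What we add is the uniform inequality (a),
and the remark that (a) and (b) together prove the theorem.

\section{Direct Systems of Symmetric Spaces}\label{sec-spaces}

\noindent
This section fixes the notation and lists the structure theory that we use.
All of it is in \cite[Chapter VI]{K} or \cite{H1}.
\medskip

Let $M=G/K$ be an irreducible simply connected symmetric space of compact
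type, with $G$ compact, connected and semisimple. Let $\fg=\fk\oplus\fs$ be
the decomposition under the involution $\theta$. We work in the dual algebra
$\fg'=\fk\oplus\fp$, where $\fp=i\fs$. Let $B$ be its Killing form and put
\[
X^*=-\theta X,\qquad (X,Y)=B(X,Y^*),\qquad |X|^2=(X,X).
\]
Then $(\,\cdot\,,\cdot\,)$ is a $K$--invariant inner product. Choose a
maximal abelian subspace $\fa\subset\fp$; its dimension $r$ is the rank of
$M$. For $\lambda\in\fa^*$ define $H_\lambda\in\fa$ by
$(H_\lambda,H)=\lambda(H)$, and use this to transfer the inner product to
$\fa^*$. Let $\fm$ be the centralizer of $\fa$ in $\fk$, let $\Sigma$ be the
restricted root system, $\Sigma^+$ a positive system and $W$ the Weyl group.
Write $m_\alpha=\dim\fg'_\alpha$ and
$2\rho=\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$.

\begin{enumerate}
\item[(S1)] The sum
$\fg'=\fm\oplus\fa\oplus\bigoplus_{\alpha\in\Sigma}\fg'_\alpha$ is
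orthogonal. If $X\in\fg'_\alpha$ is a unit vector, then
$X^*\in\fg'_{-\alpha}$ is a unit vector and $[X,X^*]=H_\alpha$.
\item[(S2)] Each element of $\fp$ is $K$--conjugate to an element of $\fa$.
Each element of $W$ is induced by an element of $K$ that normalizes $\fa$;
in particular $m_{w\alpha}=m_\alpha$.
\item[(S3)] The root system $\Sigma$ is irreducible. Hence $W$ acts
irreducibly on $\fa^*$, and $\Sigma$ determines the inner product on $\fa^*$
up to a positive factor.
\end{enumerate}

By a \emph{direct system} we mean a sequence $M_n=G_n/K_n$ of such spaces
with
\[
G_n\subset G_{n+1},\qquad \theta_{n+1}|_{G_n}=\theta_n,\qquad
K_n=G_n\cap K_{n+1},\qquad \fa_n\subset\fa_{n+1}.
\]
A subscript $n$ marks the objects attached to $M_n$, and we put
$G_\infty=\bigcup G_n$ and $K_\infty=\bigcup K_n$. The propagated systems of
\cite{DOW} are direct systems in this sense. We will not need the further
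condition on Dynkin diagrams that is part of the definition of propagation.

\section{Spherical Vectors for Compact Groups}\label{sec-compact}

\noindent
In this section we introduce the numbers $c_\nu$ for a single space $G/K$
and record the one identity that we need.
\medskip

Let $(\pi,V)$ be an irreducible unitary representation of $G$ that is
\emph{spherical}, meaning $V^K\neq\{0\}$. Inner products are linear in the
first variable. The algebra $\fg'\subset\fg_\C$ acts on $V$, and we write
$Xv$ for $d\pi(X)v$. The adjoint of $X$ is $X^*$. So $V$ is the orthogonal
sum of the weight spaces $V[\nu]$ of $\fa$. Let $\mu$ be the highest weight.
We use the following standard facts; see \cite[Chapter V, Theorem 4.1]{H2}
or \cite[Theorem 8.49]{K} for the first.

\begin{enumerate}
\item[(R1)] (Cartan--Helgason) The spaces $V[\mu]$ and $V^K$ are
one--dimensional and not orthogonal, and $\fm$ annihilates $V[\mu]$.
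\item[(R2)] If $\nu$ is a weight, then $\mu-\nu$ is a sum, possibly empty,
of positive roots, and $|\nu|\leq|\mu|$.
\end{enumerate}

Choose unit vectors $u\in V[\mu]$ and $e\in V^K$ with
$\langle u,e\rangle>0$. For $\nu\in\fa^*$ let $e[\nu]$ be the component of
$e$ in $V[\nu]$, which is $0$ if $\nu$ is not a weight, and set
$c_\nu=\|e[\nu]\|^2$. Then
\begin{equation}\label{mass}
\sum_\nu c_\nu=1\qquad\text{and}\qquad c_\mu=\langle u,e\rangle^2 .
\end{equation}
Let $\cB$ be the union of orthonormal bases of the spaces $\fg'_\alpha$,
$\alpha\in\Sigma^+$.

\begin{lemma}\label{casimir}
For every weight $\nu$,
\[
\bigl(|\mu|^2-|\nu|^2+2(\mu-\nu,\rho)\bigr)\,c_\nu
=2\sum_{X\in\cB}\|Xe[\nu]\|^2 .
\]
\end{lemma}

\begin{proof}
Take orthonormal bases $\{H_j\}$ of $\fa$ and $\{Z_l\}$ of $\fm$. By (S1)
the Casimir element of $\fg'$ is
\begin{align*}
\Omega&=\sum_j H_j^2-\sum_l Z_l^2+\sum_{X\in\cB}(XX^*+X^*X)\\
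&=\sum_j H_j^2-\sum_l Z_l^2+2H_\rho+2\sum_{X\in\cB}X^*X .
\end{align*}
It acts on $V$ as a scalar. Since $\fm$ and $\cB$ annihilate $u$, that
scalar is $|\mu|^2+2(\mu,\rho)$. Now $\fm$ annihilates $e$ and commutes with
$\fa$, so it annihilates $e[\nu]$. Therefore
$\langle\Omega e[\nu],e[\nu]\rangle
=(|\nu|^2+2(\nu,\rho))c_\nu+2\sum_{X\in\cB}\|Xe[\nu]\|^2$, which gives the
identity.
\end{proof}

\section{Limits of Spherical Representations}\label{sec-limits}

\noindent
We now state the theorem and reduce it to a question about one sequence of
numbers.
\medskip

Let $\{M_n\}$ be a direct system. For each $n$ let $V_n$ be an irreducible
unitary spherical representation of $G_n$, with highest weight $\mu_n\neq0$.
Suppose that we have isometric $G_n$--equivariant inclusions
$V_n\subset V_{n+1}$, and that one unit vector $u$ is a highest weight
vector of every $V_n$. Then $\mu_{n+1}|_{\fa_n}=\mu_n$. Let
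$(\pi,V_\infty)$ be the unitary representation of $G_\infty$ on the Hilbert
space completion of $\bigcup V_n$. The representations $V_\infty$ of
\cite[Section 4]{DOW} are, by their definition, of this form. Let $e_n$ be
the unit vector in $V_n^{K_n}$ with
\[
\gamma_n:=\langle u,e_n\rangle>0 .
\]

\begin{theorem}[Dawson--\'Olafsson--Wolf]\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $V_\infty^{K_\infty}\neq\{0\}$.
\item[{\rm(ii)}] The sequence $\{e_n\}$ converges to a unit vector
$e_\infty\in V_\infty^{K_\infty}$.
\item[{\rm(iii)}] The ranks $r_n$ of the spaces $M_n$ are bounded.
\end{enumerate}
When they hold, $V_\infty^{K_\infty}=\C e_\infty$. Among the strictly
increasing classical systems, they hold exactly for those with limit
\begin{gather*}
\SO(p+\infty)/(\SO(p)\times\SO(\infty)),\qquad
\SU(p+\infty)/\mathrm{S}(\U(p)\times\U(\infty)),\\
\text{or}\qquad \Sp(p+\infty)/(\Sp(p)\times\Sp(\infty)),
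\qquad 0<p<\infty .
\end{gather*}
\end{theorem}

Let $P_n=\int_{K_n}\pi(k)\,dk$ be the orthogonal projection of $V_\infty$
onto $V_\infty^{K_n}$. These subspaces decrease with $n$, so the $P_n$
converge strongly to the orthogonal projection $P$ onto their intersection
$V_\infty^{K_\infty}$.

\begin{lemma}\label{reduction}
The limit $\gamma=\lim\gamma_n$ exists. If $\gamma=0$, then
$V_\infty^{K_\infty}=\{0\}$. If $\gamma>0$, then $\{e_n\}$ converges to a
unit vector that spans $V_\infty^{K_\infty}$.
\end{lemma}

\begin{proof}
For $v\in V_n$ we have $P_nv=\langle v,e_n\rangle e_n$. Hence
$\gamma_ne_n=P_nu\to Pu$, and so $\gamma_n\to\|Pu\|$. It remains to show
that $Pu$ spans $V_\infty^{K_\infty}$. Let $w\in V_\infty^{K_\infty}$ be
orthogonal to $Pu$. Then
$\gamma_n\langle w,e_n\rangle=\langle w,P_nu\rangle=\langle w,Pu\rangle=0$,
so $w\perp e_n$. For $v\in V_n$ this gives
$\langle w,v\rangle=\langle w,P_nv\rangle=0$. As $n$ is arbitrary, $w=0$.
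\end{proof}

Thus (i) and (ii) are both equivalent to $\gamma>0$. The next two sections
show that $\gamma>0$ if the ranks are bounded and that $\gamma=0$ if they
are not.

\section{The Case of Bounded Rank}\label{sec-bounded}

\noindent
We first prove a lower bound for a single representation, in the notation of
Section \ref{sec-compact}. Put
\[
A=\max_{\alpha\in\Sigma}\frac{2|\mu|^2}{|\alpha|^2}\,,\qquad
N=\#\{\nu\in\mu+\Z\Sigma : |\nu|\leq|\mu|\}.
\]
These numbers do not involve the multiplicities $m_\alpha$, and they do not
change when the inner product is rescaled.

\begin{proposition}\label{lower}
$\langle u,e\rangle^2\geq(1+A)^{-N}$.
\end{proposition}

\begin{proof}
Let $\nu\neq\mu$ be a weight. We claim that
\begin{equation}\label{step}
c_\nu\leq A\sum_{\alpha\in\Sigma^+}c_{\nu+2\alpha}.
\end{equation}

Let $X\in\cB\cap\fg'_\alpha$. Since $X-X^*\in\fk$, we have $Xe=X^*e$, and
the components of weight $\nu+\alpha$ give $Xe[\nu]=X^*e[\nu+2\alpha]$.
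This vector is one of the two orthogonal summands of
$(X+X^*)e[\nu+2\alpha]$. Now $X+X^*$ lies in $\fp$ and has length $\sqrt2$.
It is $K$--conjugate to an element of $\fa$, so by (R2) its operator norm is
at most $\sqrt2\,|\mu|$. Hence $\|Xe[\nu]\|^2\leq2|\mu|^2c_{\nu+2\alpha}$.
With $|\nu|\leq|\mu|$, Lemma \ref{casimir} yields
\begin{equation}\label{raw}
(\mu-\nu,\rho)\,c_\nu\leq
2|\mu|^2\sum_{\alpha\in\Sigma^+}m_\alpha\,c_{\nu+2\alpha}.
\end{equation}

The factor on the left absorbs the multiplicities on the right. Indeed, for
$\alpha\in\Sigma^+$,
\begin{equation}\label{rho}
2(\alpha,\rho)=\sum_{\beta\in\Sigma^+}m_\beta(\alpha,\beta)
\geq m_\alpha|\alpha|^2 ,
\end{equation}
because each term with $(\alpha,\beta)<0$ cancels against the term of the
reflected root $s_\alpha\beta$, which is positive and different from
$\alpha$. By (R2) and \eqref{rho} we have $(\mu-\nu,\rho)>0$. If
$c_{\nu+2\alpha}\neq0$, then $\mu-\nu-2\alpha$ is a sum of positive roots,
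so $(\mu-\nu,\rho)\geq2(\alpha,\rho)\geq m_\alpha|\alpha|^2$, and therefore
$2|\mu|^2m_\alpha\leq A\,(\mu-\nu,\rho)$. Inserting this in \eqref{raw}
proves \eqref{step}.

List the weights as $\nu_1=\mu,\nu_2,\dots,\nu_d$ so that $(\nu_j,\rho)$ is
nonincreasing; by (R2), $d\leq N$. Let $S_j=c_{\nu_1}+\dots+c_{\nu_j}$. Any
weight $\nu+2\alpha$ with $\alpha\in\Sigma^+$ comes before $\nu$ in the
list, so \eqref{step} gives $S_{j+1}\leq(1+A)S_j$. By \eqref{mass},
$1=S_d\leq(1+A)^Nc_\mu=(1+A)^N\langle u,e\rangle^2$.
\end{proof}

Suppose now that the ranks $r_n$ are bounded. For large $n$ the space
$\fa_n$ is then independent of $n$, hence so is $\mu_n$, and
$\Sigma_n\subset\Sigma_{n+1}$. There are only finitely many isomorphism
classes of root systems of a given rank, so $\Sigma_n$ is eventually
constant as well. By (S3) the numbers $A$ and $N$ are the same for all large
$n$. Proposition \ref{lower} gives $\gamma^2\geq(1+A)^{-N}>0$. Thus (iii)
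implies (i) and (ii).

\section{The Case of Unbounded Rank}\label{sec-unbounded}

\noindent
The upper bound is again a statement about a single representation.

\begin{proposition}\label{upper}
If $\mu\neq0$, then $\langle u,e\rangle^2\leq1/\#(W\mu)\leq1/r$.
\end{proposition}

\begin{proof}
If $k\in K$ induces $w\in W$, then $\pi(k)$ fixes $e$ and maps $V[\mu]$
isometrically onto $V[w\mu]$. So $c_{w\mu}=c_\mu$, and \eqref{mass} gives
$\#(W\mu)\,\langle u,e\rangle^2\leq1$. By (S3) the orbit $W\mu$ spans
$\fa^*$, so it has at least $r$ elements.
\end{proof}

Hence $\gamma_n^2\leq1/r_n$. If the ranks are unbounded, then $\gamma=0$,
and (i) and (ii) fail by Lemma \ref{reduction}. This proves the equivalence
in Theorem \ref{main}.

The last assertion of the theorem is read off from Cartan's list
\cite[Chapter X]{H1}. The Grassmannian of $p$--planes in real, complex or
quaternionic $(p+q)$--space has rank $\min(p,q)$, and in every other
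classical family the rank tends to infinity with the dimension. The proof of
Theorem \ref{main} is complete. \hfill$\square$

\section{The Limit Spherical Function}\label{sec-function}

\noindent
The functional equation of \cite[Theorem 7.1]{DOW} also follows from the
convergence $P_n\to P$, by the usual argument of Olshanskii's theory
\cite{F}.

\begin{corollary}
Suppose that the ranks are bounded, and put
$\varphi(x)=\langle e_\infty,\pi(x)e_\infty\rangle$. Then for all
$x,y\in G_\infty$,
\[
\varphi(x)=\lim_{n\to\infty}\langle e_n,\pi(x)e_n\rangle
\qquad\text{and}\qquad
\lim_{n\to\infty}\int_{K_n}\varphi(xky)\,dk=\varphi(x)\varphi(y).
\]
\end{corollary}

\begin{proof}
The first formula holds because $e_n\to e_\infty$. The integral in the
second equals $\langle\pi(x)^{-1}e_\infty,P_n\pi(y)e_\infty\rangle$. Since
$V_\infty^{K_\infty}=\C e_\infty$, the vectors $P_n\pi(y)e_\infty$ converge
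to $P\pi(y)e_\infty=\overline{\varphi(y)}\,e_\infty$. So the integral tends
to $\varphi(x)\varphi(y)$.
\end{proof}

Our estimates decide whether $\gamma$ vanishes but do not give its value.
For that, the $c$--function formula of \cite{DOW} is still the natural tool.

\begin{thebibliography}{99}

\bibitem{DO} M. Dawson and G. \'Olafsson,
\emph{Conical representations for direct limits of symmetric spaces},
arXiv:1511.07045.

\bibitem{DOW} M. Dawson, G. \'Olafsson and J. A. Wolf,
\emph{Direct systems of spherical functions and representations},
J. Lie Theory \textbf{23} (2013), 711--729; arXiv:1110.0655.

\bibitem{F} J. Faraut,
\emph{Infinite Dimensional Spherical Analysis},
COE Lecture Note 10, Kyushu University, 2008.

\bibitem{G} R. Gangolli,
\emph{On the Plancherel formula and the Paley--Wiener theorem for spherical
functions on semisimple Lie groups},
Ann. of Math. \textbf{93} (1971), 150--165.

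\bibitem{HC} Harish--Chandra,
\emph{Spherical functions on a semisimple Lie group, I},
Amer. J. Math. \textbf{80} (1958), 241--310.

\bibitem{H1} S. Helgason,
\emph{Differential Geometry, Lie Groups, and Symmetric Spaces},
Academic Press, 1978.

\bibitem{H2} S. Helgason,
\emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{HO} J. Hilgert and G. \'Olafsson,
\emph{The Radon transform and its dual for limits of symmetric spaces},
arXiv:1310.3668.

\bibitem{K} A. W. Knapp,
\emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{OW} G. \'Olafsson and J. A. Wolf,
\emph{The Paley--Wiener theorem and limits of symmetric spaces},
J. Geom. Anal. \textbf{24} (2014), 1--31.

\bibitem{Ol} G. I. Olshanskii,
\emph{Unitary representations of infinite dimensional pairs $(G,K)$ and the
formalism of R. Howe}, in: Representation of Lie Groups and Related Topics,
Gordon and Breach, 1990, 269--463.

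\bibitem{RKV} M. R\"osler, T. Koornwinder and M. Voit,
\emph{Limit transition between hypergeometric functions of type BC and
type A}, Compos. Math. \textbf{149} (2013), 1381--1400; arXiv:1207.0487.

\bibitem{V} L. Vretare,
\emph{Elementary spherical functions on symmetric spaces},
Math. Scand. \textbf{39} (1976), 343--358.

\bibitem{W} J. A. Wolf,
\emph{Infinite dimensional multiplicity free spaces I: Limits of compact
commutative spaces}, arXiv:0801.3869.

\end{thebibliography}

\end{document}
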